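# Bi-Additive Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all continuous, strictly monotone and convex preferences whose direct and indirect utility functions are both additively separable. The classical answer, due to Houthakker, Samuelson and Hicks, consists of the CES preferences and the preferences that are logarithmic in all goods but one. It rests on an argument that needs smoothness and a third good. We show that for two goods this list is incomplete and that, up to the units of the goods, exactly two preferences are missing. They are represented by $\varphi(x)+\varphi(y)$ and $\psi(x)+\psi(y)$, where
$$\varphi(x):=\log\frac{x}{1+x},\qquad \psi(x):=\operatorname{arsinh}\sqrt x .$$
Each is the dual of the other, and neither is homothetic.

For three or more goods the classical list is complete. We assume no differentiability and allow corner solutions. The classification extends to additivity across groups of goods, where the new forms occur for any number of goods divided into two groups.

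## 1 Introduction

Additivity is among the most common restrictions on a consumer's preferences, and it can be imposed on either side of the budget constraint. Under direct additivity, utility is a sum of functions of single quantities. Under indirect additivity, budgets are ranked by a sum of functions of single prices, each divided by income.

The choice matters in applications. In monopolistic competition, direct additivity makes markups depend on consumption per head (Dixit and Stiglitz, 1977; Zhelobodko et al., 2012), whereas indirect additivity makes them depend on income (Bertoletti and Etro, 2017). Preferences with a constant elasticity of substitution (CES) satisfy both restrictions. Which other preferences do?

The question goes back to Houthakker (1960). Samuelson (1965) concluded that only CES preferences do. Hicks (1969) found an exception, in which all goods but one enter logarithmically, and Samuelson (1969) corrected the theorem accordingly. The underlying argument compares the responses of two goods to the price of a third. It gives no information when there are just two goods or two groups, such as consumption and leisure, or present and future consumption.

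We settle this case, and the answer is different. Two further preferences are additive in both senses. We call them *logistic* and *hyperbolic*. At prices $(p,q)$ and income $m$, their expenditure ratios are, respectively,
$$\frac{px}{qy}=\sqrt{\frac{p\,(m+q)}{q\,(m+p)}},\qquad \frac{px}{qy}=\frac{m+q}{m+p}.$$
As income rises from zero to infinity, the first passes from Cobb–Douglas demand to CES demand with elasticity $1/2$. The second passes from CES demand with elasticity $2$ to Cobb–Douglas demand. Unlike Hicks's exceptions, both treat the goods symmetrically.

Theorem 2.2 shows that there are no other exceptions, for any number of goods. Theorem 4.1 gives the corresponding result for groups of goods.

Most of the proof concerns two goods. The first-order conditions of the two additive representations describe the same demand. This yields a functional equation in four unknown functions, the bridge equation. If neither good is logarithmic, we show that these functions are continuous, strictly monotone and, on some open set, smooth. Differentiating twice gives the identity
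$$\alpha'\gamma+\alpha\gamma'=(1-xp)(\alpha'+\gamma'+1-\alpha-\gamma),$$
where $\alpha$ depends only on $\log x$ and $\gamma$ only on $\log p$. A dimension count solves this identity, and a continuation argument extends the solution to all bundles.

### 1.1 Related literature

*The classical theorem.* Houthakker (1960) showed that under direct additivity the elasticities of the other goods with respect to a given price are proportional to their income elasticities. Under indirect additivity they are equal. Hence the income elasticities of those goods agree unless the cross effects vanish, which is the possibility noticed by Hicks (1969). For smooth preferences over at least three goods, our list is thus the one of Hicks (1969) and Samuelson (1969), and our contribution is to remove smoothness and interiority. For two goods we know of no earlier classification, and of no earlier observation that the logistic and hyperbolic preferences are additive in both senses.

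*Other forms of separability.* Lau (1969) and Blackorby, Primont and Russell (1978) study direct and indirect separability in groups and its relation to homotheticity. Haque (1981) and Blackorby and Russell (1994) characterise the conjunction of direct and indirect weak separability. With two goods, weak separability holds automatically, so it does not decide our question. We do not treat the weaker notion of implicit additivity (Hanoch, 1975; Matsuyama and Ushchev, 2017). Matsuyama (2023) surveys these classes.

*Regularity in functional equations.* We use the theorem of Debreu and Koopmans (1982) on quasiconcave sums, in the form given by Crouzeix and Lindberg (1986). Schlegel (2026), in a study of claims problems, uses an equation linking two dual additive representations to exclude kinks and then solves its differentiated form. We use the same order of steps and his term "bridge equation". The measure-theoretic and smoothing arguments in Lemma 3.4 adapt standard techniques for which we refer to Járai (2005).

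## 2 Model, preliminaries and main results

### 2.1 Preferences and budgets

There are $n\ge2$ goods. A **preference** is an ordering of $\mathbb R^n_{++}$ represented by a utility function $U$ that is continuous, strictly increasing in each good, and quasiconcave. Prices are divided by income. The **indirect utility** at $p\in\mathbb R^n_{++}$ is the finite number
$$V(p):=\sup\{U(x):x\in\mathbb R^n_{++},\ p\cdot x\le1\}.$$
The function $V$ is nonincreasing and quasiconvex. The ranking of prices that it induces does not depend on the choice of $U$. Positive vectors $x,p$ form a **dual pair** if $p\cdot x=1$ and $U(x)=V(p)$.

### 2.2 Axioms

**Direct additivity (DA).** The utility function can be chosen as $U(x)=\sum_iu_i(x_i)$.

**Indirect additivity (IA).** There are functions $v_i:(0,\infty)\to\mathbb R$ such that, for all price vectors $p,q$,
$$V(p)\ge V(q)\iff\sum_iv_i(p_i)\le\sum_iv_i(q_i).$$

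A preference satisfying both axioms is **bi-additive**. Under IA each $v_i$ is nondecreasing, and $\sum_iv_i(p_i)$ is quasiconcave. We call a bi-additive preference **interior** if every $v_i$ is strictly increasing.

### 2.3 The logistic and hyperbolic preferences

The functions $\varphi(x)=\log\frac x{1+x}$ and $\psi(x)=\operatorname{arsinh}\sqrt x$ are strictly increasing and strictly concave. For constants $k_1,k_2>0$, which fix the units of the goods, the **logistic** and **hyperbolic** preferences are represented by
$$\varphi(k_1x)+\varphi(k_2y)\qquad\text{and}\qquad\psi(k_1x)+\psi(k_2y).\tag{1}$$

**Proposition 2.1 (Duality identity).** *The logistic and hyperbolic preferences are bi-additive. For $k_1=k_2=1$, their indirect utilities satisfy, respectively,*
$$V(p,q)=-2\log\cosh\big(\psi(p)+\psi(q)\big),\qquad 2\log\cosh V(p,q)=-\varphi(p)-\varphi(q).$$

*Proof.* A change of units preserves both axioms, so let $k_1=k_2=1$. On the budget line put $z=px/(qy)$. Then $1/x=p(1+1/z)$ and $1/y=q(1+z)$, so
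$$e^{-\varphi(x)-\varphi(y)}=(1+p)(1+q)+pq+q(1+p)z+\frac{p(1+q)}z .$$
The minimum is attained at $z^2=p(1+q)/(q(1+p))$ and equals
$$\Big(\sqrt{(1+p)(1+q)}+\sqrt{pq}\Big)^2=\cosh^2\big(\psi(p)+\psi(q)\big).$$
This proves the first formula. It also shows that
$$\varphi(x)+\varphi(y)+2\log\cosh\big(\psi(p)+\psi(q)\big)\le0\qquad\text{whenever }px+qy\le1 .$$
For given $(x,y)$, equality holds at the supporting prices, where $px/(qy)=(1+y)/(1+x)$. Exchanging prices and quantities gives the second formula. Since the hyperbolic $V$ is positive, that formula implies IA. ∎

### 2.4 The classical families and the characterisation

For positive weights $\omega_i$, a **CES preference** is represented by
$$\sum_i\omega_i\frac{x_i^r}{r},\qquad r<1,\ r\ne0.\tag{2}$$
A **Hicks preference** is represented, for some good $j$, by
$$\sum_{i\ne j}\omega_i\log x_i+u(x_j).\tag{3}$$
Here $u$ is any function for which (3) is continuous, strictly increasing and quasiconcave. The Cobb–Douglas preferences belong to this family.

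**Theorem 2.2 (Characterisation).** *A preference is bi-additive if and only if one of the following holds.*

1. *It is a CES preference.*
2. *It is a Hicks preference.*
3. *There are two goods, and the preference is logistic or hyperbolic.*

*Every additive representation of such a preference has the form (1), (2) or (3), up to a common positive factor and additive constants.*

Section 3 contains the proof. Symmetry removes Hicks's exceptions but leaves the new ones.

**Corollary 2.3 (Symmetric preferences).** *A preference is bi-additive and invariant under permutations of the goods if and only if it is CES or Cobb–Douglas with equal weights, or $n=2$ and it is logistic or hyperbolic with $k_1=k_2$.*

*Proof.* In (3), symmetry between $j$ and another good $i$ gives $zu'(z)/\omega_i=\omega_i/(z'u'(z'))$ at all points $z,z'$ of differentiability. Since $u$ is locally Lipschitz (Lemma 2.4), the preference is Cobb–Douglas. In every case, the marginal rates of substitution on the diagonal must equal one, which forces equal weights or $k_1=k_2$. The converse is immediate. ∎

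### 2.5 Preliminaries

We need three facts: quasiconcave sums have one-sided derivatives, the two additive representations give equivalent first-order conditions, and the logarithmic goods are the same on both sides.

**Lemma 2.4 (Debreu and Koopmans, 1982; Crouzeix and Lindberg, 1986).** *Let $f_1,\dots,f_n$, $n\ge2$, be nonconstant real functions on open intervals. If $\sum_if_i(x_i)$ is quasiconcave, there is $\nu>0$ such that every $e^{-\nu f_i}$ is convex.*

Suppose that $f$ is strictly increasing and $e^{-\nu f}$ is convex. The following properties are inherited from convex functions.

- The function $f$ is locally Lipschitz and has finite one-sided derivatives $0<f'_+\le f'_-$. They agree except at countably many points, the **kinks**.
- Both one-sided derivatives at $z$ tend to $f'_-(x)$ as $z\uparrow x$ and to $f'_+(x)$ as $z\downarrow x$. Without kinks, $f$ is $C^1$.
- The function $\log f'_+-\nu f$ is nonincreasing.
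- The graph of $\partial f(x):=[f'_+(x),f'_-(x)]$ is homeomorphic to an open interval.

This applies to the $u_i$ under DA, and to the $v_i$ in the interior case.

**Lemma 2.5 (First-order conditions).** *Let $x,p$ be positive with $p\cdot x=1$. Under DA, conditions (a) and (b) below are equivalent. For an interior bi-additive preference, all three are equivalent.*

*(a) The vectors $x,p$ form a dual pair.*

*(b) There is $s>0$ with $p_i\in s\,\partial u_i(x_i)$ for all $i$.*

*(c) There is $t>0$ with $x_i\in t\,\partial v_i(p_i)$ for all $i$.*

*Proof.* Under (a), moving expenditure from good $j$ to good $i$ cannot raise utility. Thus $u'_{i+}(x_i)/p_i\le u'_{j-}(x_j)/p_j$. The intervals $\partial u_i(x_i)/p_i$ therefore have a common point, which gives (b).

Suppose (b) holds and some affordable $z$ has $U(z)>U(x)$. By continuity we may assume $p\cdot z<1$. The one-sided derivative of $U$ at $x$ in the direction $z-x$ is nonnegative by quasiconcavity. By (b) it is at most $p\cdot(z-x)/s<0$, a contradiction.

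By (b), every $x$ belongs to a dual pair. Moreover $V(q)\ge U(x)$ whenever $q\cdot x\le1$. Hence (a) holds exactly when $p$ maximises $\sum_iv_i(q_i)$ subject to $q\cdot x\le1$. The equivalence just proved, applied to this sum, gives (c). ∎

In the interior case, the equivalence of (b) and (c) is symmetric in $(x,u)$ and $(p,v)$. We refer to this symmetry as **duality**. A function is **logarithmic** if it has the form $\omega\log z+\text{const}$. Good $i$ is logarithmic if $u_i$ is.

**Lemma 2.6 (Logarithmic goods).** *In the interior case, $u_i$ is logarithmic if and only if $v_i$ is.*

*Proof.* Let $u_i$ be logarithmic and $j\ne i$. Using (c), choose a dual pair at which $v_j$ is differentiable. For $\lambda>0$, replacing $(x_i,p_i)$ by $(x_i/\lambda,\lambda p_i)$ preserves (b). The multiplier $t$ in (c) is fixed by good $j$. Thus $x_i/(\lambda t)\in\partial v_i(\lambda p_i)$ for all $\lambda$, so $v_i$ is logarithmic. The converse follows by duality. ∎

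## 3 Proof

If at most one good fails to be logarithmic, the preference is a Hicks preference. It therefore suffices to consider preferences with at least two non-logarithmic goods. Section 3.1 treats the interior case with two goods, and Section 3.2 the interior case with more goods. Section 3.3 shows that a preference that is not interior is a Hicks preference.

### 3.1 The interior case with two goods

Throughout this subsection, $n=2$, the preference is bi-additive and interior, and neither good is logarithmic. These assumptions are preserved by exchanging the goods and, by Lemma 2.6, under duality. "By symmetry" refers to these two operations.

Write $(x,y)$ for bundles, $(p,q)$ for prices, and $X,Y,P,Q$ for their logarithms. On the budget line let $w=px$ and $\rho=\log\frac w{1-w}$. As functions of $\rho$, put
$$\ell_1(\rho):=\log w,\qquad\ell_2(\rho):=\log(1-w),\qquad\text{so that}\qquad\ell_1'=1-w,\quad\ell_2'=-w .$$

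**Lemma 3.1 (No kinks).** *The functions $u_1,u_2,v_1,v_2$ are $C^1$.*

*Proof.* By symmetry it suffices to exclude a kink of $u_1$ at some $x_0$. Put $A_\pm=\log(x_0u'_{1\pm}(x_0))$ and $B_\pm(y)=\log(yu'_{2\pm}(y))$, so that $A_+<A_-$. By Lemma 2.5(b), the bundle $(x_0,y)$ forms a dual pair with the prices $(w/x_0,(1-w)/y)$ exactly when
$$A_+-B_-(y)\le\rho\le A_--B_+(y).\tag{4}$$
Let $O$ be the interior of the set of these prices. At points of $O$ where $v_1$ and $v_2$ are differentiable, Lemma 2.5(c) gives $v_1'(p)(1-px_0)/x_0=qv_2'(q)$. The variables separate. On each component of $O$ there is therefore a constant $\eta>0$ with
$$v_1'(p)=\frac{\eta x_0}{1-px_0},\qquad v_2'(q)=\frac\eta q .\tag{5}$$
This holds first away from the kinks, and then everywhere on the component by taking one-sided limits. In particular, $pv_1'(p)$ is locally strictly increasing on the projection of $O$ to the $p$-axis.

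We claim that $u_2$ has no kink. Suppose it has one at $y_0$, and define $O'$ in the same way with the goods exchanged. Then $pv_1'(p)$ is locally constant on the projection of $O'$ to the $p$-axis. The two projections are thus disjoint. Take
$$\rho=A_+-B_-(y_0)+\varepsilon,\qquad 0<\varepsilon<\min\{A_--A_+,\ B_-(y_0)-B_+(y_0)\}.$$
As $y\uparrow y_0$, the interval in (4) tends to $[A_+-B_-(y_0),\,A_--B_-(y_0)]$, which has $\rho$ in its interior. So $w/x_0$ lies in the projection of $O$. As $x\downarrow x_0$, the corresponding interval for the bundle $(x,y_0)$ tends to $[A_+-B_-(y_0),\,A_+-B_+(y_0)]$, which also has $\rho$ in its interior. So $w/x$ lies in the projection of $O'$ for all $x$ slightly above $x_0$. Since the projection of $O$ is open, the projections meet. This proves the claim.

Now $B_+=B_-$ is continuous. The prices for which (4) holds strictly form a connected open subset of $O$. Hence (5) holds with a single $\eta$ on its projections $J_1$ and $J_2$ to the two axes. The interval $J_2$ has infimum zero, since $q<1/y$.

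Good 2 is not logarithmic, so $B_+$ is not constant. By (4), $J_1$ then contains points $w/x_0$ and $w'/x_0$ whose log-odds satisfy $\rho-\rho'>A_--A_+$. For large $y$, both $(1-w)/y$ and $(1-w')/y$ lie in $J_2$. By (5) and Lemma 2.5(c), both resulting price vectors form dual pairs with $(x_0,y)$. This contradicts (4). ∎

#### 3.1.1 The bridge equation

Define continuous functions on $\mathbb R$ by
$$A(X)=\log\big(xu_1'(x)\big),\quad B(Y)=\log\big(yu_2'(y)\big),\quad C(P)=\log\big(pv_1'(p)\big),\quad D(Q)=\log\big(qv_2'(q)\big).$$
None of them is constant. On the budget line, $X+P=\ell_1(\rho)$ and $Y+Q=\ell_2(\rho)$. By Lemma 2.5, each side of
$$\rho=A(X)-B(Y)\iff\rho=C(P)-D(Q)\tag{6}$$
characterises the dual pairs. They are therefore parametrised continuously by $(X,Y)\in\mathbb R^2$, and also by $(P,Q)\in\mathbb R^2$.

**Lemma 3.2 (Monotonicity).** *The functions $A,B,C,D$ are strictly monotone.*

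*Proof.* Fix $h>0$, and let
$$E=\{X:A(X+h)=A(X)\},\qquad E^*=\{P:C(P-h)=C(P)\}.$$
In a dual pair, replace $(X,P)$ by $(X+h,P-h)$. This preserves $\rho$. By (6), the result is a dual pair if and only if $X\in E$, and also if and only if $P\in E^*$. Thus $X\in E$ is equivalent to $P\in E^*$ at every dual pair.

Let $X_0\in E$. As $Y$ varies, $P=\ell_1(A(X_0)-B(Y))-X_0$ covers a nondegenerate interval, which lies in $E^*$. Fix $Y$ so that $P$ is interior to it. By continuity, every $X$ near $X_0$ then belongs to $E$. So $E$ is open and closed. Consequently $h$ is a period of $A$ whenever $E\ne\varnothing$.

If $A$ were not strictly monotone, it would have a local extremum $X^*$. For every small $h$, the function $A(X+h)-A(X)$ would vanish somewhere in $[X^*-h,X^*]$. All small $h$ would be periods, and $A$ would be constant. The other functions follow by symmetry. ∎

Fix $Q$. For $\rho$ in the open interval $C(\mathbb R)-D(Q)$, equation (6) gives the **bridge equation**
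$$A\Big(\ell_1(\rho)-C^{-1}\big(\rho+D(Q)\big)\Big)=\rho+B\big(\ell_2(\rho)-Q\big).\tag{$\star$}$$
Write $a(X)=A'(X)$, $b(Y)=B'(Y)$ and $\gamma(P)=(C^{-1})'(C(P))$ wherever these derivatives exist and are finite.

**Lemma 3.3 (Transfer of derivatives).** *Suppose that two of $a(X),b(Y),\gamma(P)$ exist at a dual pair. If the third is $a$, assume $\gamma\ne1-w$. If the third is $\gamma$, assume $a\ne0$. Then the third exists, and*
$$a(X)\big(1-w-\gamma(P)\big)=1-w\,b(Y).\tag{7}$$

*Proof.* Write $(\star)$ as $A(F(\rho))=R(\rho)$. The derivative $\gamma$ exists exactly when $F$ is differentiable at $\rho$, and then $F'=1-w-\gamma$. The derivative $b$ exists exactly when $R$ is differentiable at $\rho$, and then $R'=1-wb$. The chain rule for $R=A\circ F$ and for $F=A^{-1}\circ R$ covers two cases.

In the remaining case $F'(\rho)\ne0$. The continuous function $F$ then maps every neighbourhood of $\rho$ onto a neighbourhood of $X$. Hence the difference quotients of $A$ at $X$ converge to $R'(\rho)/F'(\rho)$. ∎

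#### 3.1.2 Regularity

Since $B$ is injective, a dual pair is also determined by $(X,P)$. For $X+P<0$ put
$$Z(X,P):=A(X)-\log\frac w{1-w},\qquad w=e^{X+P}.$$
The dual pairs correspond homeomorphically to the open set $\Omega=\{(X,P):X+P<0,\ Z(X,P)\in B(\mathbb R)\}$, through $Y=B^{-1}(Z(X,P))$. We only need smoothness on one rectangle in $\Omega$.

**Lemma 3.4 (Local smoothness).** *After applying a symmetry if necessary, there is an open rectangle in $\Omega$ on which $A$ and $C$ are $C^\infty$ with nonzero derivatives.*

*Proof.* If all four functions were decreasing, the left side of $(\star)$ would decrease in $\rho$ and the right side would increase. By symmetry we may thus assume that $C$ is increasing. By Lemma 2.4, $C(P)-P-\nu v_1(e^P)$ is nonincreasing. It follows that $C$ is locally Lipschitz. Hence $\gamma$ is positive wherever it exists. Also $C'>0$ on a set of positive measure in every interval, and $\gamma$ exists on this set.

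Take an open rectangle $I\times J\subset\Omega$. By Lusin's theorem there is a compact set $K\subset J$ of positive measure on which $\gamma$ exists and has a continuous restriction. Let $P_0\in K$ be a density point of $K$. Shrink $I$ so that $\gamma(P_0)\ne1-e^{X+P_0}$ for all $X\in I$.

*Step 1: $A$ is $C^1$ on a subinterval of $I$.* Suppose $a(X_0)$ exists, with $X_0\in I$. We show that $a$ exists near $X_0$ and is continuous at $X_0$. Let $N$ be a small compact interval centred at $P_0$, so that $K$ fills more than half of $N$. For $X$ near $X_0$, define
$$\tau_X(P):=\ell_1\big(A(X_0)-Z(X,P)\big)-X_0,\qquad P\in N .$$
Then $Z(X_0,\tau_X(P))=Z(X,P)$. As $X\to X_0$, the smooth map $\tau_X$ tends to the identity in $C^1(N)$. Therefore $\tau_X(K\cap N)$ meets $K\cap N$ for all $X$ near $X_0$.

Choose $P,P'\in K\cap N$ with $P'=\tau_X(P)$. The dual pairs given by $(X,P)$ and $(X_0,P')$ have the same $Y$. Put $w=e^{X+P}$ and $w'=e^{X_0+P'}$. For small $N$ and $X$ near $X_0$, we have $\gamma(P)\ne1-w$. Applying Lemma 3.3 first at $(X_0,P')$ and then at $(X,P)$ shows that $b(Y)$ and $a(X)$ exist, with
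$$b(Y)=\frac{1-a(X_0)(1-w'-\gamma(P'))}{w'},\qquad a(X)=\frac{1-w\,b(Y)}{1-w-\gamma(P)} .$$
By taking first $N$ small and then $X$ near $X_0$, we bring $w,w'$ arbitrarily close to $e^{X_0+P_0}$ and $\gamma(P),\gamma(P')$ arbitrarily close to $\gamma(P_0)$. Thus $a(X)\to a(X_0)$.

The points of differentiability of $A$ in $I$ therefore form an open set on which $a$ is continuous. This set is nonempty because $A$ is monotone. Since $A$ is strictly monotone, we may shrink $I$ so that $A$ is $C^1$ with $a\ne0$ on $I$.

*Step 2: $\gamma$ and $b$ are locally continuous.* Choose $X_1\in I$ and $P_1\in K$ such that $w=e^{X_1+P_1}$ satisfies
$$\gamma(P_1)\ne1-w,\qquad a(X_1)(1-w)\ne1 .$$
The first condition holds for all $P_1\in K$ near $P_0$, and the second excludes at most one value. Let $Y_1$ be the corresponding value of $Y$. By Lemma 3.3, $b(Y_1)$ exists.

Since $\partial_XZ=a-1/(1-w)\ne0$ at $(X_1,P_1)$, the level curve of $Z$ through this point is locally a $C^1$ graph $X=\xi(P)$. Along it $Y=Y_1$. By Lemma 3.3, $\gamma$ exists near $P_1$ and
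$$\gamma(P)=1-w-\frac{1-w\,b(Y_1)}{a(\xi(P))},\qquad w=e^{\xi(P)+P}.\tag{8}$$
So $\gamma$ is continuous there. Next fix $X=X_1$ and vary $P$. Lemma 3.3 shows that $\hat b:=b\circ B^{-1}$ exists and is continuous near $B(Y_1)$. Thus (7) holds, with continuous functions, near $(X_1,P_1)$.

*Step 3: smoothness.* Let $\zeta\ge0$ be smooth with integral one and small support around $P_1$. Multiply (7) by $\zeta(P)$ and integrate in $P$. On the right, substitute $z=Z(X,P)$. For $X$ near $X_1$ we obtain
$$a(X)\int\zeta(P)\big(1-e^{X+P}-\gamma(P)\big)\,dP=1-\int\zeta\big(\ell_1(A(X)-z)-X\big)\,w(1-w)\,\hat b(z)\,dz ,$$
where $w=e^{\ell_1(A(X)-z)}$ in the last integral. The integral on the left is a smooth nonzero function of $X$. The right side is a smooth function of the pair $(X,A(X))$. Hence $A$ solves a differential equation $A'=H(X,A)$ with smooth $H$, and so it is $C^\infty$ near $X_1$. Then $\xi$ is $C^\infty$, and by (8) so is $\gamma$. Finally $C'=1/\gamma$. ∎

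#### 3.1.3 Uniqueness

We show that each of the four functions solves an autonomous equation $F'=f(F)$, where $f$ has one of the forms
$$f(z)=r\quad(r\ne0,1),\qquad f(z)=-1+\kappa e^{z},\qquad f(z)=\tfrac12+\kappa e^{2z}\qquad(\kappa\ne0).\tag{9}$$

**Proposition 3.5 (Local solutions).** *Near the coordinates of some dual pair, $A$ and $B$ solve a common equation of the form (9), and so do $C$ and $D$.*

*Proof.* The statement is unchanged by the symmetries, so we work on the rectangle of Lemma 3.4. Put $\alpha=1/A'$ and $\gamma=1/C'$. By Lemma 3.3 and its dual,
$$B'(Y)=\frac{\alpha+\gamma-1+w}{\alpha w},\qquad D'(Q)=\frac{\alpha+\gamma-1+w}{\gamma w}.\tag{10}$$
The vector field $\mathcal D=\alpha\,\partial_X+(1-w-\alpha)\,\partial_P$ satisfies $\mathcal DA=1$ and $\mathcal Dw=w(1-w)$. Hence $\mathcal DZ=0$, and $Y$ is constant along its integral curves. Applying $\mathcal D$ to the first formula in (10) gives
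$$\alpha\alpha'+(1-w-\alpha)\gamma'+w(1-w)=(\alpha+\gamma-1+w)(\alpha'+1-w).$$
Here primes on $\alpha$ and $\gamma$ denote derivatives in $X$ and $P$. With $w=xp$, this simplifies to
$$\alpha'\gamma+\alpha\gamma'=(1-xp)(\alpha'+\gamma'+1-\alpha-\gamma).\tag{11}$$

Put $g=\gamma'-\gamma+1$. Equation (11) says that the vectors
$$\big(\alpha',\ \alpha,\ x(\alpha'-\alpha),\ x,\ 1\big)\qquad\text{and}\qquad\big(\gamma-1,\ \gamma'+1,\ p,\ pg,\ -g\big)$$
are orthogonal for all $X$ and $P$ in the rectangle. Their values span orthogonal subspaces of $\mathbb R^5$. For one of the two vectors, the five component functions therefore span a space of dimension at most two.

If this is the first vector, $\alpha$ is affine in $x$. For the second vector, the span contains $p$ and $(\gamma'+1)-(\gamma-1)-g=1$, so in that case $\gamma$ is affine in $p$. Equations (10) and (11) are invariant under duality. We may therefore assume $\gamma=\gamma_0+\gamma_1p$, with no assumption on its sign.

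Put $\mu=1-\gamma_0$. Comparing the coefficients of $1$ and $p$ in (11) gives
$$\alpha=\mu(1+\alpha'),\qquad\gamma_1(\alpha'+\alpha)+\gamma_0\,x\alpha'=0 .$$
Since $\alpha\ne0$, we have $\mu\ne0$. The first equation gives $\alpha=\mu+Lx^{1/\mu}$ for a constant $L$. The second becomes
$$\gamma_1\mu+\gamma_1L\Big(1+\frac1\mu\Big)x^{1/\mu}+\frac{\gamma_0L}\mu\,x^{1+1/\mu}=0.\tag{12}$$

*Case $\gamma_1=0$.* Then $\gamma_0\ne0$, so $L=0$. Thus $\alpha=\mu$ and $\gamma=1-\mu$, with $\mu\ne0,1$. By (10), $A'=B'=1/\mu$ and $C'=D'=1/(1-\mu)$.

*Case $\gamma_1\ne0$.* The constant term in (12) can cancel only if $\mu=-1$. Then $\gamma_0=2$ and $\gamma_1=-2L$, so
$$\alpha=\frac Lx-1,\qquad\gamma=2(1-Lp),\qquad L\ne0 .$$
It follows that
$$A'+1=\frac L{L-x},\qquad C'-\frac12=\frac{Lp}{2(1-Lp)} .$$
The logarithmic derivatives of these expressions in $X$ and $P$ are $A'$ and $2C'$. Hence $A'+1=\kappa e^A$ and $C'-\frac12=\kappa^*e^{2C}$ for nonzero constants $\kappa,\kappa^*$. Substitution in (10) gives
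$$B'+1=(A'+1)\frac{1-w}w,\qquad D'-\frac12=\Big(C'-\frac12\Big)\Big(\frac{1-w}w\Big)^2 .$$
By (6), $(1-w)/w=e^{B-A}=e^{D-C}$. Thus $B'+1=\kappa e^B$ and $D'-\frac12=\kappa^*e^{2D}$.

In both cases the equations hold on an open set of dual pairs, and hence on open intervals in all four coordinates. ∎

**Proposition 3.6 (Two goods).** *Under the standing assumptions, $u_1+u_2$ has the form (1) or (2), up to a positive factor and an additive constant.*

*Proof.* We first extend the local solution. Take the dual pair from Proposition 3.5. Near its coordinates, each function is a nonconstant solution of an analytic autonomous equation. It is therefore real analytic with nonzero derivative. Let $I_A,I_B,I_C,I_D$ be the largest open intervals around these coordinates on which this remains true. By the identity theorem, the differential equations hold throughout these intervals.

As $(X,Y)$ ranges over $I_A\times I_B$, the coordinate $P$ ranges over an open interval $J$. Rewrite $(\star)$ as
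$$C^{-1}\big(\rho+D(Q)\big)=\ell_1(\rho)-A^{-1}\big(\rho+B(\ell_2(\rho)-Q)\big).$$
Varying $\rho$ at fixed $Q$ shows that $C^{-1}$ is analytic on $C(J)$. If $C'=f^*(C)$ is the local equation for $C$, the identity theorem gives $(C^{-1})'f^*=1$ on all of $C(J)$. So $(C^{-1})'$ does not vanish there, and $J\subset I_C$. By symmetry, every dual pair satisfies
$$(X,Y)\in I_A\times I_B\iff(P,Q)\in I_C\times I_D.\tag{13}$$

Suppose that $I_A$ has a finite endpoint $X_0$. For $Y\in I_B$, the prices dual to $(X_0,Y)$ are
$$P=\ell_1\big(A(X_0)-B(Y)\big)-X_0,\qquad Q=\ell_2\big(A(X_0)-B(Y)\big)-Y .$$
By (13) and continuity, they lie in the closures of $I_C$ and $I_D$. Both are analytic in $Y$, and $P$ is strictly monotone. If $B'=f(B)$, then
$$\frac{dQ}{dY}=wB'-1=w\Big(f(B)-1-e^{B-A(X_0)}\Big).$$
This does not vanish identically for any $f$ in (9). So for some $Y$ neither $P$ nor $Q$ is an endpoint of its interval. Then (13) gives $X_0\in I_A$, a contradiction. Thus $I_A=\mathbb R$, and by symmetry $I_B=\mathbb R$.

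It remains to integrate the common equation for $A$ and $B$. We give the calculation for $u_1$. The one for $u_2$ uses the same $r$ or $\kappa$.

- If $A'=r$, then $u_1'=\omega_1x^{r-1}$. Quasiconcavity of $u_1+u_2$ excludes $r>1$. This gives (2).
- If $A'=-1+\kappa e^A$, then $e^{-A}=\kappa+cx$ with $c\ne0$. Positivity on $(0,\infty)$ requires $\kappa,c>0$. Hence $u_1=\kappa^{-1}\varphi(k_1x)+\text{const}$ with $k_1=c/\kappa$.
- If $A'=\frac12+\kappa e^{2A}$, then $e^{-2A}=-2\kappa+c/x$ with $c\ne0$. Positivity requires $\kappa<0<c$. Hence $u_1=2(-2\kappa)^{-1/2}\psi(k_1x)+\text{const}$ with $k_1=-2\kappa/c$. ∎

### 3.2 The interior case with three or more goods

A third good allows us to hold both multipliers in Lemma 2.5 fixed while the other two goods vary.

**Proposition 3.7 (Three or more goods).** *Let $n\ge3$. If an interior bi-additive preference has at least two non-logarithmic goods, then $\sum_iu_i$ has the form (2), up to an additive constant.*

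*Proof.* Fix any good $i$. Choose a non-logarithmic good $j\ne i$ and a third good $k$. The set $R_j=\{zm:z>0,\ m\in\partial u_j(z)\}$ is a nondegenerate interval. For each $l\ne i,j$, fix $x_l$ and $m_l\in\partial u_l(x_l)$.

Every point of the graph of $\partial u_i$ is interior to a compact arc $\Gamma$ of that graph with the following property: for some open interval $\Sigma$,
$$e^{-\sigma}-x_im_i-\sum_{l\ne i,j}x_lm_l\in R_j\qquad\text{for all }(x_i,m_i)\in\Gamma,\ \sigma\in\Sigma .$$
Choose $x_j$ and $m_j\in\partial u_j(x_j)$ whose product is this number. By Lemma 2.5(b), $x$ and $p=e^\sigma m$ form a dual pair. For all but countably many $\sigma$, the multiplier in Lemma 2.5(c) is $t=x_k/v_k'(e^\sigma m_k)$, which depends only on $\sigma$.

Use the coordinates $(X,M)=(\log x_i,\log m_i)$ on $\Gamma$, and put $\chi(P)=\log v'_{i+}(e^P)$. For any two points of $\Gamma$, Lemma 2.5(c) gives
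$$\chi(\sigma+M)-\chi(\sigma+M')=X-X'\tag{14}$$
for all but countably many $\sigma\in\Sigma$. In particular, $M$ determines $X$. Thus $\Gamma$ is the graph $X=h(M)$ of a continuous function on a nondegenerate interval.

For small $\delta$, replace $(\sigma,M,M')$ in (14) by $(\sigma-\delta,M+\delta,M'+\delta)$. This gives
$$h(M+\delta)-h(M)=h(M'+\delta)-h(M')$$
whenever the arguments lie in that interval. Hence $h$ is affine.

In logarithmic coordinates, the graph of $\partial u_i$ is therefore locally a straight line on which $M$ is not constant. It is connected and projects onto the whole $X$-axis. Thus $u_i'(z)=\omega_iz^{r_i-1}$ with $r_i\ne1$. By Lemma 2.6 and duality, $v_i'(z)=\omega_i^*z^{r_i^*-1}$. Equation (14) gives $(r_i-1)(r_i^*-1)=1$.

Substituting condition (b) of Lemma 2.5 into condition (c) now gives
$$t\,\omega_i^*(s\omega_i)^{r_i^*-1}=1$$
for every good and every dual pair. The multiplier $s=1/\sum_lx_lu_l'(x_l)$ is not constant. So the $r_i^*$ coincide, and hence the $r_i$ have a common value $r\ne1$. We have $r\ne0$ because some good is not logarithmic, and $r<1$ by quasiconcavity. ∎

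### 3.3 The boundary case

If some $v_i$ is not strictly increasing, good $i$ is not bought at high prices. Under IA, the price at which purchases stop cannot depend on the other prices.

**Proposition 3.8 (Corner solutions).** *If a preference is bi-additive and $v_1$ is not strictly increasing, then every good other than good 1 is logarithmic.*

*Proof.* Extend each $u_i$ to zero by its limit in $[-\infty,\infty)$. The extended $U$ is quasiconcave and attains $V(p)$ on the closed budget set.

Let $v_1(p_1')=v_1(p_1'')$ with $p_1'<p_1''$. At prices $(p_1'',p_{-1})$ an optimal bundle has $x_1=0$, since otherwise lowering the first price to $p_1'$ would raise utility. Hence $u_1(0)$ is finite. Moreover $V(p_1'',p_{-1})$ equals the highest utility $V_0(p_{-1})$ attainable with $x_1=0$. By IA, the set
$$T=\{p_1:V(p_1,p_{-1})=V_0(p_{-1})\}=\{p_1:v_1(p_1)=v_1(p_1'')\}$$
is nonempty and independent of $p_{-1}$.

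For each $j\ne1$, choose a point $x_j>0$ at which $u_j$ is differentiable. Put
$$\lambda=\sum_{j\ne1}x_ju_j'(x_j),\qquad p_j=u_j'(x_j)/\lambda .$$
Then $U(0,x_{-1})=V_0(p_{-1})$. This is immediate for $n=2$, and follows from Lemma 2.5 for goods $2,\dots,n$ otherwise.

By Lemma 2.4, $u_1$ has a right derivative $m\in(0,\infty]$ at zero. The proof of the equivalence of (a) and (b) in Lemma 2.5 applies at $(0,x_{-1})$, where good 1 can only be increased. It shows that this bundle is optimal at $(p_1,p_{-1})$ exactly when $m\le\lambda p_1$. Hence $m$ is finite and $T=[m/\lambda,\infty)$.

It follows that $\lambda$ does not depend on $x_{-1}$. Each $x_ju_j'(x_j)$ is therefore constant outside a countable set. Since $u_j$ is locally Lipschitz, it is logarithmic. ∎

### 3.4 Proof of the characterisation

*Proof of Theorem 2.2. Sufficiency.* All the listed preferences satisfy DA. For (2), the usual CES price index gives IA with $v_i(p_i)=\omega_i^{1/(1-r)}p_i^{r^*}/r^*$, where $r^*=r/(r-1)$. For (3), put $\omega=\sum_{i\ne j}\omega_i$. Optimising first over the logarithmic goods gives
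$$V(p)=\sum_{i\ne j}\omega_i\log\frac{\omega_i}{\omega p_i}+\sup_{0<w<1}\Big\{\omega\log(1-w)+u\Big(\frac w{p_j}\Big)\Big\},\tag{15}$$
which is additive. Proposition 2.1 covers (1).

*Necessity.* Take any additive representation of a bi-additive preference. If at most one good is not logarithmic, it has the form (3). Otherwise Proposition 3.8, applied to each good, shows that the preference is interior. Proposition 3.6 then gives (1) or (2) for $n=2$, and Proposition 3.7 gives (2) for $n\ge3$. ∎

## 4 Additivity across groups of goods

In applications, additivity is often imposed only across broad groups. Partition the goods into $G\ge2$ groups, and write $x_g,p_g$ for the quantity and price vectors of group $g$. A preference is **bi-additive across groups** if DA and IA hold with functions $u_g(x_g)$ and $v_g(p_g)$. A **quantity index** is a positive, strictly increasing, concave function that is homogeneous of degree one.

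**Theorem 4.1 (Groups).** *A preference is bi-additive across groups if and only if it has one of the following representations, with quantity indices $z_g$.*

1. $\sum_gz_g(x_g)^r/r$, *where $r<1$ and $r\ne0$.*
2. $\sum_{g\ne j}\omega_g\log z_g(x_g)+u(x_j)$, *for some group $j$, positive weights $\omega_g$ and a function $u$.*
3. $\varphi(z_1(x_1))+\varphi(z_2(x_2))$ *or* $\psi(z_1(x_1))+\psi(z_2(x_2))$, *where $G=2$.*

*Proof.* For expenditure $e>0$ and positive group prices $\pi$, put
$$W_g(e;\pi):=\sup\{u_g(x_g):\pi\cdot x_g\le e\}.$$

*Sufficiency.* If $u_g=h\circ z_g$ with $h$ continuous and increasing, then $W_g(e;p_g)=h(e/\Pi_g(p_g))$, where $1/\Pi_g(p_g)$ is the supremum of $z_g$ at unit expenditure. In cases 1 and 3, $V$ is thus an indirect utility from Theorem 2.2 evaluated at the price indices $\Pi_g(p_g)$. In case 2, formula (15) holds with these indices and with $W_j(w;p_j)$ in place of $u(w/p_j)$.

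*Necessity.* Fix $\pi_1,\dots,\pi_G$, and regard $\sum_gW_g(e_g;\pi_g)$ as a utility function over $G$ composite goods. It inherits quasiconcavity from $U$. To see that it is strictly increasing, let $e<e'$ and let $\bar x\ge0$ be a limit point of a maximising sequence for $W_g(e;\pi_g)$. For small $\varepsilon>0$,
$$W_g(e;\pi_g)\le u_g(\bar x+\varepsilon\mathbf 1)<u_g(\bar x+2\varepsilon\mathbf 1)\le W_g(e';\pi_g).$$
Continuity follows from Lemma 2.4. The indirect utility at composite prices $\theta$ is $V(\theta_1\pi_1,\dots,\theta_G\pi_G)$, which satisfies IA. So Theorem 2.2 applies for every choice of the $\pi_g$.

We record two facts. First, for any $\pi,\pi'$ there is $\lambda\ge1$ with
$$W_g(e/\lambda;\pi)\le W_g(e;\pi')\le W_g(\lambda e;\pi)\qquad\text{for all }e>0.\tag{16}$$
Thus the range of $W_g(\,\cdot\,;\pi)$ does not depend on $\pi$. Second, the upper contour set of $u_g$ at any bundle has a supporting price vector, which is positive by strict monotonicity. Hence $u_g(x_g)=\min_\pi W_g(\pi\cdot x_g;\pi)$. For a fixed continuous strictly increasing $h$, it follows that
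$$W_g(e;\pi)=h\big(k(\pi)e\big)\ \text{ for all }e,\pi\quad\Longrightarrow\quad u_g=h\circ z_g,\tag{17}$$
where $z_g(x_g)=\min_\pi k(\pi)\,\pi\cdot x_g$ is a quantity index.

Call a group logarithmic if $W_g(\,\cdot\,;\pi)$ is logarithmic for every $\pi$. By (16), the coefficient $\omega_g$ of the logarithm is then independent of $\pi$. By (17), $u_g=\omega_g\log z_g$. If at most one group is not logarithmic, we are in case 2.

Otherwise choose prices at which two of the functions $W_g$ are not logarithmic. By Theorem 2.2, at these prices
$$W_g(e;\pi_g)=c\,h(k_ge)+d_g\qquad\text{for all }g,\tag{18}$$
where $c>0$ and $h(z)$ is one of $z^r/r$, $\varphi(z)$ and $\psi(z)$. In the first case we take $c=1$. The range of each $W_g$ is a half-line with endpoint $d_g$. By (16) it is the same half-line at all prices. So no $W_g$ is ever logarithmic, and (18) holds for every choice of prices, with the same $d_g$.

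Any one of the functions in (18) determines $h$ and $c$, because $e\,\partial_eW_g$ equals, respectively,
$$(k_ge)^r,\qquad\frac c{1+k_ge},\qquad\frac c2\sqrt{\frac{k_ge}{1+k_ge}} .$$
Changing the prices of one group at a time therefore leaves $h$ and $c$ unchanged. By (17), $u_g=c\,h\circ z_g+d_g$ for every group. This is case 1 or case 3. ∎
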